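\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\s}{\sigma}
\newcommand{\HFK}{\widehat{HFK}}

\title{Knots of Crosscap Number Two with Prism Manifold Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ballinger et al.\ and Shang determined which prism manifolds arise from integral surgery on knots in $S^3$. It is conjectured that every knot with such a surgery is primitive/Seifert-fibered. We prove this for all knots of crosscap number at most two, a class that contains every knot in Shang's table. We also show that such a knot is determined by the prism manifold and its Alexander polynomial. The main step is that a Floer simple knot in a prism manifold which meets a Klein bottle once is simple.
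\end{abstract}

\section{Introduction}

Two questions can be asked about spherical surgeries on knots in $S^3$: which manifolds occur, and which knots produce them. The first was answered by Greene \cite{JG} for lens spaces and by Gu \cite{LG} for the tetrahedral, octahedral and icosahedral types. The remaining type consists of the prism manifolds $\cP(p,q)$, with Seifert invariants
\[
(-1;(2,1),(2,1),(p,q)),\qquad p>1,\quad \gcd(p,q)=1.
\]
Ballinger et al.\ \cite{B1,B2,B3} listed the candidates. Shang \cite[Table 1]{ZS} then gave, for each candidate, a braid word whose closure yields it by $4|q|$ surgery.

Much less is known about the second question. For lens spaces it is the Berge conjecture \cite{JB}, which has been proved for knots of tunnel number one \cite{LMP} and for knots of small genus \cite{KB,SS}. For prism manifolds, \cite[Conjecture 1.7]{B1} predicts that the knot is primitive/Seifert-fibered in the sense of Dean \cite{JD}. The non-hyperbolic knots are known \cite[Lemma 2.1]{B1}, and the integral prism surgeries on $\cT(2k+1,2)$ characterize that knot \cite{NZ}. For a hyperbolic knot, the methods of \cite{B1,B2,B3} control the knot Floer homology but not the knot type.

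A knot has \emph{crosscap number at most two} if it bounds a M\"obius band or a once-punctured Klein bottle. The surface may be knotted in any way, and nothing is assumed about its boundary slope. Our main result settles the conjecture for these knots, and passes from the manifolds in Shang's theorem to the knots themselves.

\begin{Th}\label{main}
Suppose $4|q|$ surgery on $K\subset S^3$ yields $\cP(p,q)$, and let $L\subset\cP(p,q)$ be the dual knot. The following are equivalent.
\begin{enumerate}
\item $K$ has crosscap number at most two.
\item After an isotopy, $L$ meets a Klein bottle transversely in one point.
\item $L$ is a simple knot.
\item $K$ is primitive/$(2,2)$-Seifert-fibered with surface slope $4|q|$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(a)] Every knot in \cite[Table 1]{ZS} satisfies these conditions.
\item[(b)] A knot satisfying them is determined up to isotopy by $\cP(p,q)$ and $\Delta_K$.
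\item[(c)] If $q$ has $\omega\ge1$ distinct prime factors, at most $2^{\omega-1}$ knots satisfy them. If $|q|$ is $1$ or a prime power, the knot in \cite[Table 1]{ZS} is the only one.
\end{enumerate}
\end{Th}

Recall that a knot $L$ in a rational homology sphere $Y$ is \emph{Floer simple} if $\dim\HFK(Y,L)=|H_1(Y)|$. Hedden \cite{MH} and Rasmussen \cite{JR} proposed to attack the Berge conjecture by showing that Floer simple knots in lens spaces are simple. The core of Theorem \ref{main} is a statement of this kind.

\begin{Th}\label{floer}
A Floer simple knot in a prism manifold that meets a Klein bottle transversely in one point is simple.
\end{Th}

Crosscap number two knots with a $(1,1)$-decomposition were studied in \cite{RV}. We assume no such decomposition; tunnel number one is a consequence of (4). We do not treat knots of crosscap number three or more, and for them the conjecture remains open.

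\medskip
\textbf{Notations.} Let $\iota(\xi,\eta)=(\xi+\frac12,-\eta)$ on $\R^2/\Z^2$. The quotient is a Klein bottle $\cB$. The mapping cylinder $N$ of the quotient map is the orientable $I$-bundle over $\cB$, and $\partial N=\R^2/\Z^2$. Let $h$ and $\lambda$ be the classes of the horizontal and vertical circles. For a suitable orientation,
\[
\cP=\cP(p,q)=N\cup V,
\]
where $V$ is a solid torus with meridian $qh+p\lambda$.

Every Klein bottle in $\cP$ is carried to $\cB$ by an orientation preserving homeomorphism. Indeed, its complement is a solid torus, since $\cP$ is irreducible with finite fundamental group. The orders $|H_1(\cP)|=4|q|$ and $|\pi_1(\cP)|=4p|q|$ determine the meridian up to the reflection $\eta\mapsto-\eta$ of $N$. Finally, $\cP$ has no orientation reversing homeomorphism \cite[Section 2.1]{B1}.

A curve on $\partial V$ is \emph{monotone} if it is transverse to the vertical circles. By analogy with Berge's simple knots \cite{JB}, we call $L\subset\cP$ \emph{simple} if, in some such splitting, it is the union of an $I$-fiber of $N$ and an arc $\alpha\subset V$ with two properties:
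\begin{itemize}
\item $\alpha$ misses a meridian disk $D$ with monotone boundary;
\item $\alpha$ is unknotted in the ball obtained by cutting $V$ along $D$.
\end{itemize}

A knot on a genus two Heegaard surface of $S^3$ is \emph{primitive/$(2,2)$-Seifert-fibered} if it represents a basis element of the fundamental group of one handlebody, and $a^2b^2$ for some basis $a,b$ in the other. We write $\cT(m,n)$ for torus links. Floer homology has coefficients in $\Z/2$.

\medskip
\textbf{Organization.} In Section 2 we find Klein bottles for the tabulated knots and show that (1) implies (2). Section 3 proves Theorem \ref{floer}. In Section 4 we classify simple knots by their homology classes and complete the proof of Theorem \ref{main}.

\section{The Klein Bottles}

\begin{Lem}\label{word}
Let $K$ lie on the boundary of a genus two handlebody $H\subset S^3$ and represent $a^2b^2$ for a basis $a,b$ of $\pi_1(H)$. Then $K$ has crosscap number at most two.
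\end{Lem}

\begin{proof}
By a theorem of Zieschang \cite{HZ}, the least number of points in which $K$ meets a complete meridian system equals the least cyclic length of its word over all bases. Here this length is four. The word vanishes in $H_1(H;\Z/2)$ and is not a proper power, so $K$ meets each disk of a minimal system twice.

Join the two points on each disk by an arc, and cut $H$ along the disks. The pieces of $K$ and the copies of the arcs form disjoint circles on the boundary of a ball. Span them by disjoint disks and reglue. We get a connected surface in $H$ with boundary $K$ and $\chi\ge1-2=-1$. It is non-orientable because $[K]\ne0$ in $H_1(H)$.
\end{proof}

\begin{Prop}\label{table}
Every knot in \cite[Table 1]{ZS} has crosscap number at most two.
\end{Prop}

\begin{proof}
The knots of family $5_*$ bound M\"obius bands. For families $1B$, $2$, $3A$, $3B$, $4$ and $5$, the words computed in \cite[Section 3]{ZS} have the form $a^2b^2$, so Lemma \ref{word} applies.

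The knots of families $1A$ and Spor are closures of $(\s_1\cdots\s_{B-1})^k\beta^{e}$, where $e=\pm2$ and $\beta$ is $\s_1\cdots\s_T$ or $\s_T\cdots\s_1$. As in \cite{ZS}, place $K$ on the connected sum of the standard tori carrying $\cT(B,k)$ and $\cT(T+1,e)$. When $\beta=\s_T\cdots\s_1$ the second torus is turned over, which exchanges its two sides.

Let $H$ be the handlebody in which a generator $y$ records the two meridional passes on the second torus. Its other generator $x$ records the $k$ meridional passes on the first torus if $\beta=\s_1\cdots\s_T$, and the $B$ longitudinal passes otherwise.

The first factor sends strand $i$ to $i-k$ modulo $B$. The second sends a strand $i\le T+1$ to $i\mp e$ modulo $T+1$, with the upper sign for $\s_1\cdots\s_T$. A letter $y$ is read when $i\mp e$ leaves the interval $[1,T+1]$. For example, $(\s_1\cdots\s_{17})^7(\s_2\s_1)^{-2}$ gives
\[
1\xrightarrow{x^5}2\xrightarrow{y}3\xrightarrow{x^8}1\xrightarrow{y}2\xrightarrow{x^5}3\longrightarrow1 .
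\]
In each case the cyclic word is $x^jyx^{j+2}y$, with $j$ as follows. The sporadic knots are labelled by $(p,q)$, and $s$ is the parameter of \cite[Table 1]{ZS}.
\[
\begin{array}{c|cccccccc}
 &1A^-&1A^+&(11,-30)&(17,-31)&(13,-47)&(23,-64)&(11,19)&(13,34)\\ \hline
j&2s+3&2s-1&8&4&8&6&4&6
\end{array}
\]
This word is conjugate to $(x^jy)^2x^2$, so Lemma \ref{word} applies again.
\end{proof}

\begin{Prop}\label{slope}
Suppose $K$ has crosscap number at most two and $S^3_n(K)$ is a prism manifold, where $n$ is a positive integer. Then $K$ bounds a once-punctured Klein bottle with boundary slope $n$.
\end{Prop}

\begin{proof}
\emph{Non-hyperbolic knots.} By \cite[Lemma 2.1]{B1}, there are an odd $k\ge3$ and $\epsilon=\pm1$ such that one of the following holds:
\begin{itemize}
\item $K=\cT(k,2)$ and $n=2k+2\epsilon$;
\item $K$ is the $(6k+\epsilon,3)$-cable of $\cT(k,2)$ and $n=18k+2\epsilon$.
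\end{itemize}
In the first case, add a small crosscap of the appropriate sign to the M\"obius band of slope $2k$.

In the second case, frame a neighborhood of $\cT(k,2)$ by the slope $2k$. In this solid torus $K$ is the closure of $(\s_1\s_2)^\epsilon$. Take the checkerboard surface of the annular diagram formed by the region between strands $1$ and $2$ and the region outside strand $3$. It is a M\"obius band joined by a twisted band to an annulus that ends on the framing curve. Capping that curve with the M\"obius band of $\cT(k,2)$ gives a once-punctured Klein bottle. The framing of the solid torus contributes $9\cdot2k$ to its slope, the crossing $\s_1^\epsilon$ contributes $2\epsilon$, and $\s_2^\epsilon$ contributes $0$. So the slope is $n$.

\emph{Hyperbolic knots.} Adding a crosscap if necessary, let $F$ be a once-punctured Klein bottle spanning $K$, with slope $r$. Let $\kappa\subset F$ be a two-sided non-separating curve. Cutting $F$ along $\kappa$ shows $r=\pm2\,\mathrm{lk}(\kappa,K)$. The parity of this linking number is the mod $2$ intersection number of $\kappa$ with $F$, which is zero since $\kappa$ can be pushed off $F$. Hence $4\mid r$. Also $4\mid n$.

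We now use the following facts, collected in \cite[Sections 1 and 2.1]{N2}. Since $K$ has a positive L-space surgery, it is fibered with right-veering monodromy. The degeneracy locus of its stable lamination is therefore $d/1$ for an integer $d$. Let $t$ be an integer.
\begin{itemize}
\item If $|t-d|\ge2$, then $S^3_t(K)$ contains an essential lamination, so it has infinite fundamental group \cite{GO}.
\item If $|t-d|\ge3$, then $S^3_t(K)$ is hyperbolic \cite[Theorem 2.5]{YW}.
\end{itemize}
Thus $|n-d|\le1$. Since $S^3_r(K)$ contains a Klein bottle, it is not hyperbolic, and $|r-d|\le2$. So $|n-r|\le3$, which forces $r=n$.
\end{proof}

\section{Floer Simple Knots}

For an oriented manifold $M$ with torus boundary, let $\cL(M)$ be the set of L-space filling slopes and $\cL^\circ(M)$ its interior. We use the following results. Sutured manifolds are assumed to be balanced.

\begin{itemize}
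\item[(F1)] If $|\cL(M)|>1$, then $\cL(M)$ is a closed interval or the complement of the rational longitude. The core of a filling is Floer simple if and only if its slope lies in $\cL^\circ(M)$ \cite{RR}.
\item[(F2)] Let $M_1,M_2$ be irreducible with incompressible torus boundary. Then $M_1\cup M_2$ is an L-space if every slope lies in $\cL^\circ(M_1)\cup\cL^\circ(M_2)$ \cite{HRW}.
\item[(F3)] An irreducible sutured manifold is taut if and only if $SFH\ne0$ (\cite[Proposition 9.18]{J1}, \cite[Theorem 1.4]{J2}). The Euler characteristic of $SFH(M,\gamma)$ is $\pm|H_1(M,R_-)|$ if this group is finite, and $0$ otherwise \cite{FJR}.
\item[(F4)] Decompose $(M,\gamma)$ to $(M',\gamma')$ along a surface $S$ that has no closed components and meets $R(\gamma)$ only in arcs. Then $SFH(M',\gamma')$ is the summand of $SFH(M,\gamma)$ in the outer Spin$^c$ structures of $S$ \cite[Theorem 1.3]{J2}.
\item[(F5)] If $(M,\gamma)$ is taut, every nonzero class in $H_2(M,\partial M)$ is represented by a groomed surface $S$ giving a taut decomposition (\cite[Lemma 0.7]{G2}; see \cite[Section 2]{J3}). On a planar component of $R(\gamma)$, groomed means that $\partial S$ consists of arcs and crosses each boundary circle in one direction only.
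\end{itemize}

\begin{Def}
Following \cite{FJR}, we call $(M,\gamma)$ a \emph{sutured L-space} if $SFH(M,\gamma)$ lies in a single $\Z/2$ grading, that is, if its dimension is the absolute value of its Euler characteristic.
\end{Def}

\begin{Lem}\label{inherit}
In (F4), if $(M,\gamma)$ is a sutured L-space, then so is $(M',\gamma')$.
\end{Lem}

\begin{proof}
In \cite[Section 5]{J2}, the generators of a Heegaard diagram for $(M',\gamma')$ are identified with the outer generators of a diagram for $(M,\gamma)$. The identification comes from an orientation preserving map of Heegaard surfaces that matches the curves, so it preserves local intersection signs. Hence $SFH(M',\gamma')$ and the outer summand have the same Euler characteristic up to sign. By (F4) they also have the same dimension.
\end{proof}

The next lemma adapts an argument known for knots with $S^1\times S^2$ surgeries \cite{NV,RR}.

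\begin{Lem}\label{planar}
Let $E$ be a rational homology solid torus. Suppose it contains a connected oriented planar surface whose boundary consists of coherently oriented curves of slope $\ell$. If $\mu$ has distance one from $\ell$ and $E(\mu)$ is an L-space, then the core of $E(\mu)$ is Floer simple.
\end{Lem}

\begin{proof}
Twist the Floer homology of each filling, over the universal Novikov field, by the class dual to a curve in $E$ parallel to $\mu$. The planar surface caps off to a sphere in $E(\ell)$ on which this class is nonzero. So the twisted Floer homology of $E(\ell)$ vanishes \cite[Lemma 2.1]{N1}.

The twisted surgery exact triangle \cite[Theorem 3.1]{AP} now shows that $E(\mu)$ and $E(\mu\pm\ell)$ have isomorphic twisted Floer homology. These are rational homology spheres, so twisting only extends scalars. Their first homology groups have the same order, because the three slopes have distance one from the rational longitude $\ell$. Hence all three are L-spaces.

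By (F1), $\cL(E)$ is connected. It contains $\mu$ and $\mu\pm\ell$ but not $\ell$, so $\mu\in\cL^\circ(E)$. Apply (F1) again.
\end{proof}

For the rest of this section, $L\subset\cP$ is Floer simple and meets $\cB$ once. We may assume $L$ is the union of an arc $\alpha\subset V$ and the $I$-fiber joining $z=(0,0)$ to $w=(\frac12,0)$. Let $X$ be the exterior of $L$, let $m$ be its meridian, and let $W=X\cap V$ be the exterior of $\alpha$.

Let $\lambda_\pm\subset\partial V$ be the circles $\xi=\pm\frac14$. Give $W$ the sutures $\gamma=\lambda_+\cup\lambda_-\cup m$, where $m$ lies on the tube around $\alpha$. Then $R_+$ and $R_-$ are pairs of pants, one around $z$ and one around $w$.

\begin{Prop}\label{sutured}
$(W,\gamma)$ is a taut sutured L-space.
\end{Prop}

\begin{proof}
The manifold $W$ is irreducible, and $H_1(W,R_-)\cong H_1(V)/\langle\lambda\rangle$ has order $|q|$. So $(W,\gamma)$ is taut by (F3).

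Since $L$ is nonzero in $H_1(\cP;\Z/2)$, it does not lie in a ball, and $X$ is irreducible. Since $\cP$ is not a lens space, $\partial X$ is incompressible. Let $N'$ be another copy of $N$. Every filling of $N'$ other than $\lambda$ is spherical or $\R P^3\#\R P^3$, so $\cL^\circ(N')$ is the complement of $\lambda$.

Form $Z=X\cup N'$, gluing $\lambda$ to $m$. (Testing a slope in this way is a device from \cite{BGW,BC}.) By (F1) we have $m\in\cL^\circ(X)$, so $Z$ is an L-space by (F2).

Let $\kappa\subset\cB$ be the common image of $\lambda_\pm$. Let $Y$ be the exterior of $\kappa$ in $X$, and put $E=Y\cup N'$. The surface $Q=\cB\cap Y$ is a pair of pants with one boundary circle of slope $m$ on $\partial X$. Its other two boundary circles are longitudes of $\kappa$, and they are coherently oriented because $\cB$ is non-orientable. The $I$-bundle over $Q$ is a product with horizontal boundary $R_+\cup R_-$. So cutting $Y$ along $Q$ gives $(W,\gamma)$.

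The coordinate $\xi$ fibers $N'$ over the circle. The fiber is an annulus $A$, bounded by two coherent curves of slope $\lambda$. Let $G\subset E$ be the union of $A$ and two parallel copies of $Q$. This is a four-holed sphere bounded by coherent longitudes of $\kappa$. By Lemma \ref{planar}, $\kappa$ is Floer simple in $Z$. Equivalently, $E$ with two meridional sutures is a sutured L-space.

Decompose it along $G$. The result is made of $W$, the product $A\times I$, and the product $Q\times I$ between the two copies of $Q$. Thus it is $(W,\gamma)$ with $(A\cup Q)\times I$ attached along the suture $m$. Here $A\cup Q$ is a pair of pants with two free boundary circles. An arc joining those circles gives a product disk, and decomposing along it leaves $(W,\gamma)$. Now apply Lemma \ref{inherit} twice.
\end{proof}

Next we show that certain taut surfaces in $W$ stay taut when $\alpha$ is filled in. This is in the spirit of Gabai's filling theorem \cite{G2}; compare also \cite{LXZ}. Fix a generator $u$ of $H^1(V)$.

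\begin{Prop}\label{disks}
For a suitable orientation of $\alpha$, there are meridian disks $D_1,D_2$ of $V$, both dual to $u$ and both with monotone boundary, such that $\alpha$ crosses $D_1$ only positively and $D_2$ only negatively.
\end{Prop}

\begin{proof}
By (F5), choose a groomed surface $S\subset W$ dual to $u|_W$ giving a taut decomposition $(W',\gamma')$. Since $H_2(W)=0$, closed components of $S$ are null-homologous. We discard them, and the decomposition stays taut by \cite[Lemma 3.5]{G1}.

We have $u(m)=0$ and $|u(\lambda_\pm)|=|q|$. So $S$ meets each of $R_\pm$ in $|q|$ coherent arcs from $\lambda_+$ to $\lambda_-$, and it meets the sutures $\lambda_\pm$ in coherent spanning arcs. After an isotopy of $\partial W$, this part of $\partial S$ is monotone. By the definition of a decomposing surface, the rest of $\partial S$ consists of circles in the suture $m$, all oriented as that suture.

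Cap these circles with meridian disks of $\alpha$ to get $\widehat S\subset V$, dual to $u$. The arc $\alpha$ crosses $\widehat S$ always with the same sign, and this sign depends only on the orientation of the suture $m$. Orient $\alpha$ so that it is positive.

A closed surface in $V$ has algebraic intersection zero with $\alpha$, so $\widehat S$ has no closed component. Its boundary crosses the vertical circles in one direction and represents a primitive class, so it is a single curve. Hence $\widehat S$ is connected with one boundary component.

By (F3), $SFH(W',\gamma')\ne0$. By Proposition \ref{sutured} and Lemma \ref{inherit}, its Euler characteristic is nonzero. Therefore $H_1(W',R_-(\gamma'))$ is finite.

Let $(V',\delta')$ be the decomposition of $(V,\lambda_+\cup\lambda_-)$ along $\widehat S$. It is obtained from $(W',\gamma')$ by attaching a product $D^2\times I$ along each suture parallel to $m$. This does not change the homology relative to $R_-$. So $H_1(V',R_-(\delta'))$ is finite. As $V'$ is irreducible, (F3) shows that $(V',\delta')$ is taut.

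Each of $R_\pm(\delta')$ is a copy of $\widehat S$ with $|q|$ rectangles attached, each along one edge. So $\widehat S$ is incompressible in $V$, and it is a disk. Put $D_1=\widehat S$.

The same argument for $-u$ gives a disk dual to $-u$ that $\alpha$ crosses only positively. Reverse its orientation to get $D_2$.
\end{proof}

\begin{Lem}\label{exchange}
Given disks as in Proposition \ref{disks}, there is a meridian disk of $V$ with monotone boundary that is disjoint from $\alpha$.
\end{Lem}

\begin{proof}
Put $D_1$, $D_2$ and $\alpha$ in general position. We first remove the circles of $D_1\cap D_2$. Take one that is innermost in $D_1$, bounding $E_1\subset D_1$ and $E_2\subset D_2$. Replace $E_2$ by a push-off of $E_1$. This does not change the algebraic intersection of $D_2$ with $\alpha$, since $H_2(V)=0$. The crossings on the new subdisk all have one sign, and their sum equals the sum on $E_2$. So they are all negative.

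We may thus assume that $D_1\cap D_2$ consists of $k$ arcs. They cut the two disks into $2k+2$ disks in total, which we call \emph{faces}.

On the universal cover of $V$, let $h_i$ be an integer valued function that is locally constant off the lifts of $D_i$ and increases by one across each lift. Then $f=h_1-h_2$ descends to $V\setminus(D_1\cup D_2)$. A face has \emph{level} $j$ if $f$ takes the values $j$ and $j+1$ on its two sides. Along $\alpha$, the function $f$ increases by one at every crossing. So $\alpha$ has at most one crossing of each level.

Call $j$ \emph{red} if $\alpha$ crosses $D_1$ at level $j$, and \emph{blue} otherwise. Let $S$ be the union of the faces of $D_1$ of blue level and the faces of $D_2$ of red level. Let $S'$ be the union of the other faces. By construction, $S\cap\alpha=\emptyset$.

Around a double arc, $(h_1,h_2)$ takes the successive values
\[
(a,b),\quad(a+1,b),\quad(a+1,b+1),\quad(a,b+1).
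\]
So the four adjacent faces have levels $a-b$ and $a-b-1$, with one face of each disk at each level. Hence $S$ contains exactly one of these faces at each of the two levels, and so does $S'$. It follows that $S$ and $S'$ are each an embedded surface, and
\[
\chi(S)+\chi(S')=(2k+2)-2k=2 .
\]

Choose $g:\Z\to\Z$ with $g(j+1)-g(j)$ equal to $1$ for red $j$ and $0$ for blue $j$. The function $h_1-g\circ f$ increases by one across the lifts of the faces of $S$, and does not change across the other faces. Thus $S$, with the co-orientations of its faces, is dual to $u$. Exchanging the colors gives the same statement for $S'$.

The curves $\partial D_1$ and $\partial D_2$ cross the vertical circles in the same direction. So $\partial S$ and $\partial S'$ do too, and after rounding corners they are monotone. Each represents a primitive class, so each is a single curve. Every face meets $\partial V$, so $S$ and $S'$ are connected. Therefore $\chi(S),\chi(S')\le1$, and both are disks. The disk $S$ is the one we want.
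\end{proof}

\begin{proof}[Proof of Theorem \ref{floer}]
Cut $V$ along the disk of Lemma \ref{exchange}. If $\alpha$ were knotted in the resulting ball, then $L=L_0\#J$ for a nontrivial knot $J\subset S^3$. The K\"unneth formula would give
\[
\dim\HFK(\cP,L)=\dim\HFK(\cP,L_0)\cdot\dim\HFK(S^3,J)>|H_1(\cP)|,
\]
a contradiction. So $L$ is simple.
\end{proof}

\section{Homology Class of the Dual Knot}

From now on $S^3_n(K)=\cP(p,q)$ with $n=4|q|$, and $L$ is the dual knot.

\begin{Prop}\label{equiv}
Conditions (1)--(4) of Theorem \ref{main} are equivalent.
\end{Prop}

\begin{proof}
(1)$\Rightarrow$(2). Cap the surface of Proposition \ref{slope} with a meridian disk of $L$.

(2)$\Rightarrow$(3). The knot $K$ is a nontrivial L-space knot, so its L-space slopes form the interval $[2g(K)-1,\infty]$ by \cite{OS}. The even integer $n$ lies in the interior. Thus $L$ is Floer simple by (F1), and Theorem \ref{floer} applies.

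(3)$\Rightarrow$(4). The exterior $X$ is the union of $W$ and the $I$-bundle $H$ over the punctured Klein bottle $\cB\cap X$. Since $\alpha$ is boundary parallel, $W$ is a genus two handlebody in which $m$ is primitive. The $I$-bundle $H$ is a genus two handlebody in which $m$ represents $a^2b^2$.

The slope $m=n$ is a longitude of $K$. So adding a tubular neighborhood of $K$ to $H$ changes neither description, and it gives a Heegaard splitting of $S^3$. The knot $K$ is isotopic to $m$ on the Heegaard surface, with surface slope $n$.

(4)$\Rightarrow$(1). This is Lemma \ref{word}.
\end{proof}

Let $\alpha_0\subset\partial V$ be the horizontal segment from $z=(0,0)$ to $w=(\frac12,0)$, and let $c$ be the loop it covers in $\cB$. The group $H_1(\cP)$ is generated by $c$ and $\lambda$, with relations $2\lambda=0$ and $2qc+p\lambda=0$. It is cyclic, so $p$ is odd, $c$ is a generator, and $\lambda=2qc$ is the element of order two.

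Let $v$ be the core of $V$. Since $H_1(\cP)/\langle v\rangle=H_1(N,\partial N)=\Z/2$, the class $v$ has order $2|q|$. In $H_1(V)$ we have $\lambda=\pm qv$.

\begin{Lem}\label{class}
Let $L_1,L_2$ be oriented knots that are simple with respect to $\cB$, with $[L_1]-[L_2]\in\{0,\lambda\}$. Then an orientation preserving homeomorphism of $\cP$ carries $L_1$ to $L_2$.
\end{Lem}

\begin{proof}
The maps $(\xi,\eta)\mapsto(\xi+s,\eta)$ and $(\xi,\eta)\mapsto(\xi,\eta+s\cos2\pi\xi)$ commute with $\iota$ and permute the vertical circles. They give isotopies of $\cP$ that preserve simple knots. So we may assume that the arc $\alpha$ of an oriented simple knot runs from $z$ to $w$. Write $\alpha-\alpha_0=jv$ in $H_1(V)$. The knot then has class $c+jv$.

We claim that $j$ determines the knot. Let $D$ be a meridian disk with monotone boundary missing $\alpha$, oriented so that $v\cdot D=1$. Then $\alpha_0\cdot D=-j$. The lifts of $\partial D$ to $\R^2$ are disjoint graphs over the $\xi$-axis. Number the strips between them consecutively, with $(0,0)$ in strip $0$. The slope of $\partial D$ and the integer $j$ determine which strip contains each lift of $z$ and of $w$.

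For two knots with the same $j$, linear interpolation between corresponding graphs is therefore an isotopy of the two curves $\partial D$ in $\partial V\setminus\{z,w\}$. So we may take the two disks to be equal. Unknotted arcs in a ball with the same endpoints are isotopic, which proves the claim.

Now consider $(\xi,\eta)\mapsto(\xi,\eta+\sin^2\pi\xi)$. This map commutes with $\iota$, preserves the vertical circles, and fixes $z$ and $w$. It is isotopic to the identity of $\partial V$, so it extends to an orientation preserving homeomorphism of $\cP$. It adds $\lambda$ to $\alpha_0$, so it changes $j$ by $\pm q$. The hypothesis says that $j_1\equiv j_2\pmod q$, and the lemma follows.
\end{proof}

\begin{Lem}\label{torsion}
Write $v=e[L]$ in $H_1(\cP)\cong\Z/n$, and let $\zeta=\exp(2\pi i/n)$. Then
\[
|\Delta_K(\zeta)|\cdot|1-\zeta^e|=|1-\zeta|^2 .
\]
In particular, $\Delta_K$ determines $e$ modulo $n$ up to sign.
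\end{Lem}

\begin{proof}
Let $\phi$ be the character of $H_1(\cP)$ with $\phi([L])=\zeta$. We compute the absolute value of the Reidemeister torsion $\tau_\phi(\cP)$ in two ways, using the gluing formula \cite{VT}.

The surgery is integral, so $L$ is isotopic in $\cP$ to a meridian of $K$. The splitting of $\cP$ into $X$ and a solid torus therefore gives $|\tau_\phi|=|\Delta_K(\zeta)|/|1-\zeta|^2$.

On the other hand, $\phi(\lambda)=-1$. For the presentation $\langle c,\lambda\mid c\lambda c^{-1}\lambda\rangle$ of $\pi_1(\cB)$, the twisted boundary maps are $(2,\phi(c)-1)$ and $(\phi(c)-1,-2)^{t}$. This complex is acyclic with torsion $\pm1$. So the splitting $N\cup V$ gives $|\tau_\phi|=1/|1-\phi(v)|$.
\end{proof}

\begin{Prop}\label{unique}
Statements (b) and (c) of Theorem \ref{main} hold.
\end{Prop}

\begin{proof}
Let $K_1,K_2$ satisfy (1)--(4) for the same $\cP$. After orientation preserving homeomorphisms, both duals $L_1,L_2$ are simple with respect to $\cB$. Suppose that $[L_1]\mp[L_2]\in\{0,\lambda\}$ for some sign. By Lemma \ref{class}, the exteriors of $K_1$ and $K_2$ are homeomorphic, preserving orientation. Hence $K_1=K_2$ by the theorem of Gordon and Luecke \cite{GL}.

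For (b), let $\Delta_{K_1}=\Delta_{K_2}$. By Lemma \ref{torsion}, we can orient the duals so that $e[L_1]=v=e[L_2]$ for a single $e$. Since $v$ has order $n/2$, we have $\gcd(e,n)=2$. The kernel of multiplication by $e$ is then $\{0,\lambda\}$, so $K_1=K_2$.

For (c), the classes $[L_1]$ and $[L_2]$ are generators with the same self-linking, as both come from positive $n$ surgery. So $[L_2]=t[L_1]$ with $t^2\equiv1\pmod n$. If $|q|>1$, this congruence has $2^{\omega+1}$ solutions. The four solutions $\pm1$ and $\pm1+n/2$ form a subgroup. By the first paragraph, $K_2$ depends only on the coset of $t$, which leaves at most $2^{\omega-1}$ knots. If $|q|=1$, then $t=\pm1$ and there is at most one knot.

Finally, by \cite[Theorem 1.1]{ZS} and Proposition \ref{table}, the tabulated knot for $\cP(p,q)$ is among those counted.
\end{proof}

Propositions \ref{table}, \ref{equiv} and \ref{unique} together prove Theorem \ref{main}.

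\begin{Rem}
By (a) and (b), a knot of crosscap number at most two that has the same prism surgery and the same Alexander polynomial as a tabulated knot is that knot. When $q$ has several prime factors, we do not claim that \cite[Table 1]{ZS} exhausts the possible Alexander polynomials.
\end{Rem}

\begin{Rem}
The prism manifold case of \cite[Conjecture 1.7]{B1} would now follow from a bound on the crosscap number alone. Our argument does not supply that bound. If $L$ meets $\cB$ in more than one point, the surface $G$ in Proposition \ref{sutured} is no longer planar, and Lemma \ref{planar} does not apply.
\end{Rem}

\end{document}
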